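\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\lamb}{\operatorname{Lam}}

\title{One-step drifts and the Superstar model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Superstar model of Bhamidi, Steele and Zaman, each new vertex joins a
distinguished vertex with probability $p$ and otherwise attaches
preferentially. We give short, self-contained proofs of the limit theorems for
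its degree distribution, maximal nonsuperstar degree and height, using only
elementary martingale theory in discrete time. The sharp lower bound on the
height comes from a sum of harmonic numbers over the levels of the tree, whose
drift is bounded below by a telescoping sum. All limits are almost sure. The
argument also corrects the published height constant: that constant is right
exactly when $p\le 1-\lamb(1/e)\approx0.7215$, and for larger $p$ the limit is
$1/\log(1/(1-p))$.
\end{abstract}

\section{Retweet graphs and an elementary analysis}\label{sec:intro}

The purpose of this note is to derive the limit theory of the Superstar model
from what happens when a single vertex is added. The model was proposed by
Bhamidi, Steele and Zaman \cite{BSZ} for the graphs that record who retweets
whom during a public event. In their leading example, the 2010 BET Awards, the
largest component has 1724 vertices and only 1814 edges, and a single user meets
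992 of those edges. This suggests a random tree in which one vertex receives a
fixed share of the arrivals.

The analysis in \cite{BSZ} passes to a two-type branching process in continuous
time. It develops a stable age theory for that process to obtain the degree
distribution, and it invokes Kingman's first birth theorem to obtain the height.
We need none of these tools. For the degrees, familiar discrete arguments
suffice. For the height, we use a nondecreasing functional of the tree that grows
at a guaranteed rate whatever the shape of the tree, and that cannot be large
unless the tree is tall.

\subsection{The Superstar model}
Fix $0<p<1$ and put $q=1-p$. The tree $G_1$ is a single vertex $v_0$, the
\emph{superstar}, and $G_2$ is the edge $v_0v_1$. For $n\ge2$, the tree $G_{n+1}$
is $G_n$ together with a new leaf $v_n$. Given the past, the parent of $v_n$ is
$v_0$ with probability $p$. With probability $q$ it is drawn from
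$v_1,\dots,v_{n-1}$ in proportion to their degrees in $G_n$.

\subsection{Organization of the paper}
Section~\ref{sec:results} states the theorems. Section~\ref{sec:related} compares
the argument with earlier ones and explains the correction to the height.
Section~\ref{sec:drift} contains the drift estimates, and
Section~\ref{sec:proofs} deduces the theorems from them.

\section{Limit theorems for the Superstar model}\label{sec:results}

Throughout,
\[
\gamma=\frac{1-p}{2-p}=\frac{q}{1+q}.
\]
Vertices choose the superstar by independent coin tosses, so the first result is
just the strong law of large numbers.

\begin{Theorem}[Superstar strong law]\label{thm:star}
Almost surely, $\deg(v_0,G_n)/n\to p$.
\end{Theorem}

The degrees of the other vertices are described by the next two theorems.

\begin{Theorem}[Degree distribution strong law]\label{thm:degree}
Almost surely, for every $k\ge1$,
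\[
\frac1n\card\{1\le j<n:\deg(v_j,G_n)=k\}\longrightarrow
\frac{2-p}{1-p}\,(k-1)!\prod_{i=1}^k\Bigl(i+\frac{2-p}{1-p}\Bigr)^{-1}.
\]
\end{Theorem}

\begin{Theorem}[Maximal nonsuperstar degree]\label{thm:max}
Almost surely, $n^{-\gamma}\max_{1\le j<n}\deg(v_j,G_n)$ converges to a random
limit $\Delta^*\in(0,\infty)$.
\end{Theorem}

In \cite[Theorem 2.4]{BSZ} this convergence is proved in probability.

Finally, let $\HH(G_n)$ be the largest distance from $v_0$ in $G_n$. Let
$w=\lamb(1/e)=0.2784\ldots$ be the positive solution of $we^w=1/e$.

\begin{Theorem}[Logarithmic height scaling]\label{thm:height}
Almost surely,
\[
\frac{\HH(G_n)}{\log n}\longrightarrow\kappa:=
\begin{cases}
\dfrac{1-p}{(2-p)\,w}, & p\le 1-w,\\[3mm]
\dfrac{1}{\log(1/(1-p))}, & p>1-w.
\end{cases}
\]
\end{Theorem}

\begin{Remark}\label{rem:correction}
Theorem 2.5 of \cite{BSZ} asserts the first formula, $\gamma/w$, for all $p$.
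That assertion is false when $p>1-w$. Indeed, since $\log(1/w)=1+w$, the function
$r\mapsto\gamma(1+r)/\log r$ on $(1,\infty)$ has its unique minimum at $r=1/w$,
with value $\gamma/w$. Its value at $r=1/q$ is $1/\log(1/q)$, which is therefore
strictly larger when $q<w$. At $p=0.9$ the two constants are about $0.326$ and
$0.434$. All the values of $p$ fitted to data in \cite{BSZ} lie in the range where
the published formula is correct.
\end{Remark}

\section{Related results and questions}\label{sec:related}

\subsection{Degrees in preferential attachment}
Our proofs of Theorems \ref{thm:degree} and \ref{thm:max} adapt standard methods.
Combining a recursion for degree counts with a martingale estimate is classical;
see \cite{BRST} and \cite[Chapter 8]{vdH}. The rising factorial martingales used
for the maximal degree are due to M\'ori \cite{Mori}. Their use, and that of
negative moments to rule out a zero limit, is explained in \cite[Chapter 8]{vdH}.
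These methods apply here because the total nonsuperstar degree, although random,
is an ordinary random walk.

\subsection{Heights of growing trees}
The height constants of uniform and preferential attachment trees were found by
Devroye \cite{Devroye} and Pittel \cite{Pittel} through branching processes.
Pittel's use of Kingman's theorem \cite{Kingman} is the model for \cite{BSZ}.
Curien \cite{Curien} gives a modern account based on the many-to-one formula, and
Drmota \cite{Drmota} uses generating functions. Another route goes through the
martingale attached to the Laplace transform of the profile \cite{CDJ}.
S\'enizergues \cite{Sen} develops it for weighted recursive and affine
preferential attachment trees, and Kammerer \cite{Kammerer} for depth-weighted
trees. It is the closest to ours in that it stays in discrete time, but its lower
bound requires $\mathbb L^s$ estimates, a study of the zeros of the martingale
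limit, and Fourier inversion.

Our upper bound is the usual one from that martingale, adjusted for arrivals at
the superstar. The lower bound rests on Proposition~\ref{prop:potential}, which we
have not seen elsewhere. It needs no large deviation estimate, survival
probability or zero--one law.

\subsection{The published height constant}
The discrepancy in Remark~\ref{rem:correction} arises in the proof of
\cite[Lemma 5.16]{BSZ}. A union bound there integrates $e^{-\theta_\varepsilon s}$,
with $\theta_\varepsilon=q+q/((1-\varepsilon)w)$, against the mean rate at which
neighbors of the superstar are born at time $s$. The rate used is $pe^{qs}$, which
accounts for the children of one individual. The rate for the whole population is
$pe^{(1+q)s}$. With this rate, the integral over $(0,\infty)$ converges for all
small $\varepsilon>0$ exactly when $q\ge w$. We know of no earlier correction.

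\subsection{Finer asymptotics}
For weighted recursive trees the second-order term of the height is known
\cite{PS}. It would be interesting to find it for the Superstar model,
particularly at $p=1-w$. We do not pursue this, nor the linear and uniform
attachment variants described in \cite[Section 3]{BSZ}.

\section{Analysis of the one-step drifts}\label{sec:drift}

From now on, time $n\ge1$ refers to the tree $G_{n+1}$, whose nonsuperstars are
$v_1,\dots,v_n$. This shift does not affect any of the limits. Let
$\FF_n=\sigma(G_1,\dots,G_{n+1})$, and for an adapted sequence $(X_n)$ define its
\emph{drift}
\[
\D X_n=\expec(X_{n+1}-X_n\mid\FF_n).
\]
There are finitely many possible histories up to each time, so integrability is
automatic. Asymptotic statements hold almost surely, and implied constants may be
random.

\subsection{The attachment rate}
Put
\[
d_i(n)=\deg(v_i,G_{n+1}),\qquad S_n=\sum_{i=1}^n d_i(n),\qquad
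a_n=\frac q{S_n},\qquad c_n=\prod_{m=1}^{n-1}(1+a_m).
\]
Given $\FF_n$, the next vertex attaches to $v_i$, $1\le i\le n$, with probability
$a_nd_i(n)$. Note that $c_{n+1}$ is $\FF_n$-measurable. Since $1+sa\le(1+a)^s$ for
$s\ge1$ and $a\ge0$, we have, for each $s\ge1$,
\begin{equation}\label{eq:super}
X_n\ge0\text{ and }\D X_n\le sa_nX_n\text{ for all }n
\quad\Longrightarrow\quad X_n/c_n^s\text{ is a supermartingale.}
\end{equation}

\begin{Lemma}[Rate asymptotics]\label{lem:rate}
Almost surely, $na_n\to\gamma$, and $n^{-\gamma}c_n$ has a limit
$C\in(0,\infty)$.
\end{Lemma}

\begin{proof}
We have $S_1=1$, and the increments of $S_n$ are independent, equal to $1$ with
probability $p$ and to $2$ with probability $q$. Hence $S_n/n\to1+q$, which is the
first claim. As $S_n\ge n$,
\[
|a_n-\gamma/n|\le n^{-2}\,|S_n-(1+q)n|.
\]
The right side has mean $O(n^{-3/2})$, so it is almost surely summable. Also
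$|\log(1+a_n)-a_n|\le n^{-2}$. Thus $\sum_n(\log(1+a_n)-\gamma/n)$ converges, and
so does $\log c_n-\gamma\log n$.
\end{proof}

\subsection{From drift to growth}
The next lemma is a form of L\'evy's extension of the Borel--Cantelli lemma
(see \cite{DF}). We include its standard proof.

\begin{Lemma}[Growth follows drift]\label{lem:levy}
Let $(X_n)$ be adapted, with $0\le X_{n+1}-X_n\le K$ for a deterministic $K$, and
let $A_n=\sum_{m<n}\D X_m$. Then, almost surely,
\begin{enumerate}
\item[\textup{(a)}] $X_n/A_n\to1$ on the event $\{A_n\to\infty\}$;
\item[\textup{(b)}] $X_n=A_n+o(n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The martingale differences $\eta_m=X_{m+1}-X_m-\D X_m$ satisfy
$\expec(\eta_m^2\mid\FF_m)\le K(A_{m+1}-A_m)$, and $A_{m+1}$ is
$\FF_m$-measurable. Since
\[
\sum_{m\ge1}\frac{A_{m+1}-A_m}{(1+A_{m+1})^2}\le\int_0^\infty\frac{dt}{(1+t)^2}=1,
\]
the martingale $\sum_{m<n}\eta_m/(1+A_{m+1})$ is bounded in $\mathbb L^2$ and
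converges almost surely. Kronecker's lemma gives (a). For (b), apply (a) to
$X_n+n$.
\end{proof}

\subsection{An exponential sum over the levels}
Write $H_n=\HH(G_{n+1})$. For $k\ge1$, let $N_k(n)$ be the total degree of
\emph{level} $k$, the set of vertices at distance $k$ from $v_0$. Thus
$N_k(n)\ge1$ for $k\le H_n$, and $N_k(n)=0$ for $k>H_n$. At each step exactly one
of the following happens:
\begin{itemize}
\item with probability $p$, only $N_1$ increases, by one;
\item with probability $a_nN_k(n)$, both $N_k$ and $N_{k+1}$ increase by one
$(k\ge1)$.
\end{itemize}
We fix the constants
\[
x=\max(1/w,\,1/q),\qquad b=x\log x-x-1.
\]
Because $\log(1/w)=1+w$, we have $b=0$ when $x=1/w$. As $x\log x-x$ increases on
$(1,\infty)$, we always have $b\ge0$. In both cases of Theorem~\ref{thm:height},
\begin{equation}\label{eq:kappa}
\kappa=\frac{\gamma(1+x)}{\log x}.
\end{equation}

\begin{Proposition}[Upper bound]\label{prop:upper}
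Let $Z_n=\sum_{k\ge1}N_k(n)x^k$. Almost surely,
\[
\limsup_{n\to\infty}\frac{\log Z_n}{\log n}\le\gamma(1+x)
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{H_n}{\log n}\le\kappa.
\]
\end{Proposition}

\begin{proof}
Fix $s>1+x$. Then $sq>1+q$, so we can choose $B>0$ with $px+B(1+q)\le sqB$. Since
$q=a_nS_n$,
\[
\D(Z_n+BS_n)=(1+x)a_nZ_n+px+B(1+q)\le sa_n(Z_n+BS_n).
\]
By \eqref{eq:super}, $(Z_n+BS_n)/c_n^s$ is a nonnegative supermartingale, hence
almost surely bounded. So $Z_n=O(n^{s\gamma})$ by Lemma~\ref{lem:rate}. Letting
$s\downarrow1+x$ along a sequence proves the first claim. The second follows from
$x^{H_n}\le Z_n$ and \eqref{eq:kappa}.
\end{proof}

\subsection{A harmonic sum over the levels}
Fix a cutoff $M\in\{2,3,\dots\}\cup\{\infty\}$. Set
\[
g(0)=0,\qquad g(m)=2+\sum_{1\le i<\min(m,M)}\frac1i\quad(m\ge1),
\qquad \Phi_n=\sum_{k\ge1}g(N_k(n)).
\]
The increments of $\Phi_n$ lie in $[0,4]$, so Lemma~\ref{lem:levy} applies to it.
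Also
\begin{equation}\label{eq:size}
\Phi_n\le\sum_{k=1}^{H_n}\bigl(3+\log\min(N_k(n),M)\bigr).
\end{equation}
The reason for using harmonic numbers is that the drift contributed by a level
then depends on the ratio of two consecutive total degrees, and the logarithms of
these ratios telescope.

\begin{Proposition}[Telescoping bound]\label{prop:potential}
For every $n\ge1$,
\[
\D\Phi_n\ge a_n\bigl(x\log\min(N_1(n),M)-bH_n\bigr).
\]
\end{Proposition}

\begin{proof}
Abbreviate $N_k=N_k(n)$ and $H=H_n$, and put $u_k=\max(N_k,1)$. Let $j$ be the
last level with $N_j\ge M$, or $j=1$ if there is none. Then $1\le j\le H$,
$u_j\ge\min(N_1,M)$ and $u_{H+1}=1$.

For $j<k\le H$, the term $g(N_k)$ increases by $1/N_k$ with probability
$a_n(N_k+N_{k-1})$, so its drift is $a_n(1+u_{k-1}/u_k)$. For $k=H+1$, the drift
is $2a_nN_H\ge a_n(1+u_H/u_{H+1})$. All other terms have nonnegative drift.

For $r>0$, the inequality $\log(r/x)\le r/x-1$ rearranges to
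$1+r\ge x\log r-b$. Therefore
\[
\frac{\D\Phi_n}{a_n}
\ge\sum_{k=j+1}^{H+1}\Bigl(1+\frac{u_{k-1}}{u_k}\Bigr)
\ge\sum_{k=j+1}^{H+1}\Bigl(x\log\frac{u_{k-1}}{u_k}-b\Bigr)
\ge x\log u_j-bH. \qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the degree distribution strong law}
Let $T_k(n)$ count the nonsuperstars of degree greater than $k$ at time $n$. Then
$T_0(n)=n$. For $k\ge1$, $T_k$ increases by one exactly when a nonsuperstar of
degree $k$ is chosen as parent, so
\[
\D T_k(n)=ka_n\bigl(T_{k-1}(n)-T_k(n)\bigr).
\]
Define $t_0=1$ and $t_k=k\gamma(t_{k-1}-t_k)$, that is,
$t_k=k!\prod_{i=1}^k(i+1/\gamma)^{-1}$. We show by induction on $k$ that
$T_k(n)/n\to t_k$.

Assume this for $k-1$. Put $y_n=T_k(n)/n-t_k$, which is bounded, and
$\sigma_n=\sum_{m<n}y_m$. Since $na_n\to\gamma$, we have
$\D T_k(n)=t_k-k\gamma y_n+o(1)$. Lemma~\ref{lem:levy}(b) now gives
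\[
y_n=-k\gamma\,\sigma_n/n+o(1),\qquad\text{and hence}\qquad
\sigma_{n+1}=(1-k\gamma/n)\,\sigma_n+o(1).
\]
The second relation implies $|\sigma_{n+1}|\le|\sigma_n|+o(1)$, so
$\sigma_n=o(n)$. The first then yields $y_n\to0$, which completes the induction.

The proportion of vertices of degree exactly $k$ thus tends to
$t_{k-1}-t_k=t_k/(k\gamma)$, the limit in Theorem~\ref{thm:degree}. \qed

\subsection{Proof of maximal degree asymptotics}
Since $\D d_i(n)=a_nd_i(n)$, the sequence $(d_i(n)/c_n)_{n\ge i}$ is a
nonnegative martingale. Let $\xi_i<\infty$ be its limit.

\emph{The first limit is positive.} We have $\D d_1(n)\ge a_n$ and
$\sum a_n=\infty$, so $d_1(n)\to\infty$ by Lemma~\ref{lem:levy}(a). When
$d=d_1(n)\ge2$,
\[
\expec\Bigl(\frac{c_{n+1}}{d_1(n+1)-1}\Bigm|\FF_n\Bigr)
=c_{n+1}\Bigl(\frac1{d-1}-\frac{a_nd}{d(d-1)}\Bigr)
=(1-a_n^2)\frac{c_n}{d-1}.
\]
So for each $m$, on the event $\{d_1(m)\ge2\}\in\FF_m$, the sequence
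$(c_n/(d_1(n)-1))_{n\ge m}$ is a nonnegative supermartingale and is almost surely
bounded. The union of these events has probability one, so $\xi_1>0$ almost
surely.

\emph{Late vertices have uniformly small degree.} Let
$Y_i=\sup_{n\ge i}d_i(n)/c_n$. Fix an integer $\ell>2/\gamma$ and put
$f(d)=d(d+1)\cdots(d+\ell-1)$. From $d\,(f(d+1)-f(d))=\ell f(d)$ we get
$\D f(d_i(n))=\ell a_nf(d_i(n))$. By \eqref{eq:super},
$(f(d_i(n))/c_n^\ell)_{n\ge i}$ is a nonnegative supermartingale, with initial
value $\ell!/c_i^\ell$. As $f(d)\ge d^\ell$, the maximal inequality, applied
conditionally on $\FF_i$, gives
\[
\prob\bigl(Y_i>\varepsilon,\ c_i\ge i^{\gamma/2}\bigr)
\le\ell!\,\varepsilon^{-\ell}\,i^{-\ell\gamma/2}
\qquad(\varepsilon>0).
\]
This is summable in $i$, and $c_i\ge i^{\gamma/2}$ for all large $i$ by
Lemma~\ref{lem:rate}. By the Borel--Cantelli lemma, $Y_i\to0$.

Consequently there is a finite random $I\ge1$ such that $Y_i<\xi_1/2$ for all
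$i>I$. For large $n$ the maximal nonsuperstar degree is then attained among
$v_1,\dots,v_I$, and
\[
n^{-\gamma}\max_{1\le i\le n}d_i(n)\longrightarrow
\Delta^*:=C\max_{1\le i\le I}\xi_i\in(0,\infty).
\]
This proves Theorem~\ref{thm:max}. \qed

\subsection{Proof of logarithmic height scaling}
Put $h_n=H_n/\log n$. Proposition~\ref{prop:upper} gives $\limsup h_n\le\kappa$.
Since $\deg(v_0,G_{n+1})\le N_1(n)\le2n$, Theorem~\ref{thm:star} gives
$\log N_1(n)\sim\log n$.

\emph{Case $p\le1-w$.} Here $x=1/w$, $b=0$ and $\kappa=\gamma x$. Take $M$
finite. For all large $n$, Proposition~\ref{prop:potential} gives
$\D\Phi_n\ge a_nx\log M$, and $a_nx\sim\kappa/n$. By Lemma~\ref{lem:levy}(a) and
\eqref{eq:size},
\[
(\kappa\log M-o(1))\log n\le\Phi_n\le(3+\log M)H_n.
\]
Thus $\liminf h_n\ge\kappa\log M/(3+\log M)$. Letting $M\to\infty$ shows that
$h_n\to\kappa$.

\emph{Case $p>1-w$.} Here $x=1/q$, $\gamma(1+x)=1$ and $\kappa=1/\log x$, so that
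\[
\gamma(x-b\kappa)=\gamma(1+x)\kappa=\kappa.
\]
Take $M=\infty$. Proposition~\ref{prop:potential} and $\limsup h_n\le\kappa$ give
$\D\Phi_n\ge(\kappa-o(1))(\log n)/n$. On the other hand, $N_k(n)\le Z_nx^{-k}$,
that is, $\log N_k(n)\le\log Z_n-k/\kappa$ for $k\le H_n$. By
Lemma~\ref{lem:levy}(a) and \eqref{eq:size},
\[
\Bigl(\frac\kappa2-o(1)\Bigr)(\log n)^2\le\Phi_n
\le(3+\log Z_n)H_n-\frac{H_n^2}{2\kappa}.
\]
By Proposition~\ref{prop:upper}, $\log Z_n\le(1+o(1))\log n$ and $h_n$ is bounded.
Dividing by $(\log n)^2$ therefore gives
\[
\frac\kappa2\le h_n-\frac{h_n^2}{2\kappa}+o(1),
\qquad\text{that is,}\qquad (h_n-\kappa)^2\le o(1).
\]
Hence $h_n\to\kappa$, and Theorem~\ref{thm:height} is proved. \qed

\begin{Remark}
The first case uses Theorem~\ref{thm:star} only to ensure that
$N_1(n)\to\infty$, which also follows from $N_1(n)\ge d_1(n)$. The argument is
therefore valid at $p=0$, where it reproves Pittel's limit $1/(2w)$ for the
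plane-oriented recursive tree \cite{Pittel}.
\end{Remark}

\end{document}
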